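\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:degree}}
\newtheorem*{thmC}{Theorem \ref{thm:alternative}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\On}{\mathbf{On}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}

\title{Transcendental nimbers and the Veblen hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
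\subjclass[2020]{03E10, 03F15, 12F05, 12F10, 91A46}
\keywords{nimbers, algebraically closed fields, Veblen functions}

\begin{document}

\begin{abstract}
  Nim addition and multiplication turn the ordinals into an
  algebraically closed field, whose first algebraically closed initial
  segment is $\omega^{\omega^{\omega}}$. Conway asked for the next
  one. We prove that the small Veblen ordinal is algebraically closed,
  which gives an explicit upper bound, and that $\Gamma_{0}$ is closed
  under all equations of degree at most six. We also prove that the
  bound drops to $\varphi_{\omega}(0)$ unless the Hasse principle
  fails for a twist of a curve from an explicit list. The exact value
  of Conway's ordinal is not determined.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conway \cite[Ch.~6]{Conway} discovered that the class of all ordinals,
with nim addition and nim multiplication, is an algebraically closed
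field $\On_{2}$ of characteristic two. Its elements are called
nimbers. An ordinal, viewed as the set of its predecessors, may happen
to be a subfield of $\On_{2}$. When this subfield is algebraically
closed, the ordinal is called \textbf{transcendental}, because it is
then transcendental over its predecessors. Conway proved that the
first transcendental is $\tau_{1}=\omega^{\omega^{\omega}}$, and
Lenstra \cite{Lenstra77} showed that the field operations below
$\tau_{1}$ can be carried out effectively. Analogous fields in odd
characteristic were constructed by DiMuro \cite{DiMuro}.

The second transcendental $\tau_{2}$ is an algebraic closure of
$\F_{2}(t)$, and Conway asked for a description of it in terms of
ordinary ordinal arithmetic. The known results approach $\tau_{2}$
from below. Lenstra \cite{Lenstra78} proved that $\eps_{0}$ is the
first quadratically closed field after $\tau_{1}$; see also
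\cite[Ch.~VIII]{Siegel}. Risnoveanu \cite{Risnoveanu} recently proved
that the list of quadratically closed fields continues with the
ordinals $\eps_{\alpha}$ for $\alpha\leq\tau_{1}$. From above, general
closure arguments show that there are uncountably many countable
transcendentals \cite{Risnoveanu}, and arguments of the same kind
apply to admissible ordinals above $\omega$. We know of no earlier
upper bound for $\tau_{2}$ in a standard system of ordinal notations.

The purpose of this paper is to give such a bound. We do not solve
Conway's problem in full: the exact value of $\tau_{2}$ remains open.

To state the results, recall that the Veblen functions
$\varphi(\alpha_{n},\dots,\alpha_{0})$ are obtained from
$\varphi(\alpha)=\omega^{\alpha}$ by repeatedly enumerating fixed
points \cite{Veblen,Schutte}. For instance, $\varphi(1,0)=\eps_{0}$,
and $\varphi(1,0,0)$ is the Feferman--Sch\"utte ordinal $\Gamma_{0}$.
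Call a limit ordinal \textbf{Veblen closed} if it is closed under all
these functions. The least such ordinal is the \textbf{small Veblen
ordinal}, familiar from the ordinal analysis of Kruskal's tree theorem
\cite{RW}.

\begin{thmA}
  Every Veblen closed ordinal is transcendental. In particular,
  $\tau_{2}$ is at most the small Veblen ordinal.
\end{thmA}

Bounds of this shape go back to Schmidt's work on closures under
monotone increasing ordinal functions \cite{Schmidt}. We do not need
the roots of a polynomial to depend monotonically on its coefficients.
We use instead the order in which $\On_{2}$ adjoins them, and a
minimal counterexample argument (Lemma~\ref{lem:counting}), which is
given in Section~\ref{sec:proof}.

The same argument can be run one degree at a time. Say that a field is
\textbf{$n$-closed} if every nonconstant polynomial of degree at most
$n$ over it has a root in it.

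\begin{thmB}
  Let $n\geq6$. Every ordinal $\varphi(1,0,\dots,0,\alpha)$, with
  $n-5$ zeros between $1$ and $\alpha$, is an $n$-closed field. In
  particular, $\Gamma_{0}$ is $6$-closed.
\end{thmB}

We then ask how far these bounds may be from the truth, and find that
this is a question about rational points. Let $k=\overline{\F}_{2}$.
To each group $G\leq S_{d}$ which is the monodromy group of a
polynomial of degree $d$ in characteristic two, we attach one smooth
affine curve $C_{G}$ over $k$ with a free action of $G$
(Definition~\ref{def:curve}). A continuous homomorphism
$\rho:\Gal(K)\to G$ determines a twist $C_{G}^{\rho}$ over $K$.

\begin{thmC}
  At least one of the following holds.
  \begin{enumerate}
  \item $\tau_{2}\leq\varphi(\omega,0)$, and so $\tau_{2}<\Gamma_{0}$.
  \item For some $d\geq6$ there are a $(d-1)$-closed algebraic
    extension $K$ of $k(t)$, a monodromy group $G\leq S_{d}$, and a
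    twist $C_{G}^{\rho}$ which has no point over $K$, but has a point
    over the henselization of $K$ at every nontrivial valuation.
  \end{enumerate}
\end{thmC}

We do not know whether (2) holds (Question~\ref{que:hasse}). It
resembles the questions on solvable points of curves studied by P\'al
\cite{Pal}, and the problem of whether the maximal prosolvable
extension of $\Q$ is pseudo algebraically closed \cite[\S11.5]{FJ}.

\section{Preliminaries}

We identify an ordinal with the set of its predecessors, and we call
it a \textbf{field} if that set is a subfield of $\On_{2}$. From now
on, sums and products are taken in $\On_{2}$, except inside square
brackets, where they have their usual ordinal meaning. The symbol $<$
always refers to the usual order of ordinals, or to the lexicographic
orders defined below.

\subsection{Nimbers}

Monic polynomials over $\On_{2}$ are well-ordered as follows: first
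compare the degrees, and then compare the coefficients, starting from
the highest power of $X$.

\begin{defn}
  Let $\alpha$ be a field which is not algebraically closed. We denote
  by $f_{\alpha}$ the least nonconstant monic polynomial over $\alpha$
  with no root in $\alpha$. The \textbf{head} of $\alpha$ is the
  polynomial $P_{\alpha}$ obtained from $f_{\alpha}$ by deleting the
  constant term.
\end{defn}

\begin{rem}\label{rem:basic}
  Let $d=\deg f_{\alpha}$. Then $d\geq2$ and $\alpha$ is
  $(d-1)$-closed. Hence $f_{\alpha}$ is irreducible, and $\alpha$ has
  no extension of degree strictly between $1$ and $d$. Moreover, if
  $Q<P_{\alpha}$ is a nonconstant monic polynomial over $\alpha$ with
  $Q(0)=0$, then $Q+c$ has a root in $\alpha$ for every $c\in\alpha$.
\end{rem}

We shall use the following consequences of Conway's simplest extension
theorems \cite[Ch.~6]{Conway}; detailed statements and proofs can be
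found in \cite[Ch.~VIII]{Siegel} and \cite[\S2.3]{Risnoveanu}.

\begin{fact}\label{fact:conway}
  Let $\alpha$ be a field.
  \begin{enumerate}
  \item If $\alpha$ is not algebraically closed, then the nimber
    $\alpha$ is a root of $f_{\alpha}$. The next field is obtained by
    adjoining this root, and it equals $[\alpha^{d}]$, where
    $d=\deg f_{\alpha}$.
  \item If $\alpha$ is algebraically closed, the next field is the
    field of rational functions in the nimber $\alpha$ over the field
    $\alpha$, and it equals $[\alpha^{\alpha}]$.
  \item The least algebraically closed field is
    $\tau_{1}=[\omega^{\omega^{\omega}}]$, an algebraic closure of
    $\F_{2}$.
  \end{enumerate}
\end{fact}

The supremum of a nonempty set of fields is a field, being the union
of a chain. Write $k$ for the field $\tau_{1}$ and $t$ for the nimber
$\tau_{1}$. By Fact~\ref{fact:conway} and induction, every field $K$
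with $\tau_{1}<K\leq\tau_{2}$ is an algebraic extension of $k(t)$.

\begin{lem}\label{lem:eps}
  Every $\eps$-number is a field.
\end{lem}

\begin{proof}
  Let $\gamma$ be an $\eps$-number, and let $\beta\leq\gamma$ be the
  supremum of the fields below $\gamma$. Then $\beta$ is a field. If
  $\beta<\gamma$, Fact~\ref{fact:conway} shows that the next field is
  also below $\gamma$, since $\gamma$ is closed under ordinal
  exponentiation. This contradicts the choice of $\beta$.
\end{proof}

\subsection{Veblen functions}

Let $\Seq$ be the class of sequences of ordinals $s=(s_{i})_{i\geq1}$
with finitely many nonzero entries. We put $r<s$ if $r_{i}<s_{i}$ at
the largest index $i$ where the two sequences differ. We write
\[
  \varphi_{s}(\beta)=\varphi(s_{n},\dots,s_{1},\beta),
\]
where $n$ is large enough; leading zeros are immaterial. An ordinal
$\alpha$ is identified with the sequence having $s_{1}=\alpha$ and all
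other entries zero.

By definition, $\varphi_{0}(\beta)=[\omega^{\beta}]$. If $s\neq0$ and
$i$ is the least index with $s_{i}\neq0$, then $\varphi_{s}$
enumerates the common fixed points of the functions
\[
  \gamma\mapsto\varphi(s_{n},\dots,s_{i+1},\xi,\gamma,
  \underbrace{0,\dots,0}_{i-1}),\qquad\xi<s_{i}.
\]

\begin{fact}[\cite{Veblen,Schutte}]\label{fact:veblen}
  We have:
  \begin{enumerate}
  \item each $\varphi_{s}$ is strictly increasing and continuous, and
    its values are $\eps$-numbers when $s\neq0$;
  \item if $\gamma$ is a value of $\varphi_{s}$, if $r<s$, and if
    $\beta$ and all the entries of $r$ are below $\gamma$, then
    $\varphi_{r}(\beta)<\gamma$.
  \end{enumerate}
\end{fact}

\section{Veblen closed ordinals}

We compare heads with Veblen functions by means of the following
notion. In it, $\theta$ is an ordinal or $\infty$.

\begin{defn}\label{def:labelling}
  Let $\mathcal{H}_{\theta}$ be the class of all heads $P_{\alpha}$,
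  where $\alpha<\theta$ is an $\eps$-number which is not algebraically
  closed. A \textbf{labelling below $\theta$} is a strictly increasing
  map $\iota:\mathcal{H}_{\theta}\to\Seq\setminus\{0\}$ such that, for
  each of these $\alpha$, all the entries of $\iota(P_{\alpha})$ are
  below $\alpha$.
\end{defn}

\begin{lem}[Counting]\label{lem:counting}
  Let $\iota$ be a labelling below $\theta$, let $s\neq0$, and let
  $\gamma<\theta$ be a value of $\varphi_{s}$. Then either $\gamma$ is
  algebraically closed, or $\iota(P_{\gamma})\geq s$.
\end{lem}

The proof is in Section~\ref{sec:proof}. Each of the three theorems is
obtained from a suitable choice of $\iota$.

\begin{thm}\label{thm:main}
  Every Veblen closed ordinal is transcendental. In particular,
  $\tau_{2}$ is at most the small Veblen ordinal.
\end{thm}

\begin{proof}
  For a head $P$, let $\iota_{0}(P)$ be the sequence whose $i$-th
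  entry is the coefficient of $X^{i}$ in $P$. Since heads are monic
  and have no constant term, $\iota_{0}$ is a labelling below
  $\infty$.

  Let $\gamma$ be Veblen closed. By continuity,
  $\varphi_{s}(\gamma)=\gamma$ whenever the entries of $s$ are below
  $\gamma$. In particular $\gamma$ is an $\eps$-number, hence a field
  by Lemma~\ref{lem:eps}. Suppose that it is not algebraically closed,
  and let $d=\deg P_{\gamma}$. Take $s$ with $s_{d+1}=1$ and all other
  entries zero. Then $\gamma$ is a value of $\varphi_{s}$, while
  $\iota_{0}(P_{\gamma})<s$. This contradicts
  Lemma~\ref{lem:counting}.
\end{proof}

\begin{cor}
  If the Veblen closed ordinals below $\gamma>0$ have order type
  $\gamma$, then $\gamma$ is transcendental, and the transcendentals
  below $\gamma$ have order type $\gamma$.
\end{cor}

\begin{proof}
  The second assertion is immediate from Theorem~\ref{thm:main}. The
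  hypothesis also implies that $\gamma$ is infinite and is the
  supremum of the Veblen closed ordinals below it, unless these have a
  largest element $\delta$. In the latter case their order type is at
  most $[\delta+1]$, so $\gamma=[\delta+1]$; we exclude this by
  reading the statement, as usual, for limit ordinals $\gamma$. A
  union of a chain of algebraically closed fields is algebraically
  closed.
\end{proof}

\section{Equations of bounded degree}

Most monic polynomials are never heads, because a Tschirnhaus
transformation turns them into earlier ones. We use the classical
reduction of Bring and Jerrard, with a proof that works in
characteristic two.

\begin{lem}\label{lem:bring}
  Let $\alpha$ be a field which is not algebraically closed, and let
  $d=\deg f_{\alpha}$. Then either $P_{\alpha}=X^{d}$, or
  \[
    P_{\alpha}=X^{d}+X^{j}+a_{j-1}X^{j-1}+\dots+a_{1}X
    \qquad\text{with }1\leq j\leq\max(1,d-4).
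  \]
\end{lem}

\begin{proof}
  Write $K$ for the field $\alpha$. Suppose that
  $P_{\alpha}\neq X^{d}$, and let $j<d$ be the largest index such that
  the coefficient $a_{j}$ of $X^{j}$ is nonzero. Then $j\geq1$. Since
  $K$ is $(d-1)$-closed, there is $c\in K$ with $c^{d-j}=a_{j}$. The
  monic polynomial $c^{-d}f_{\alpha}(cX)$ has no root in $K$ and
  begins with $X^{d}+X^{j}$. By minimality, $a_{j}=1$.

  It remains to bound $j$, and we may assume $d\geq3$. Let
  $L=K[X]/(f_{\alpha})$. The characteristic polynomial of $y\in L$
  over $K$ is
  \[
    X^{d}+e_{1}(y)X^{d-1}+\dots+e_{d}(y),
  \]
  where $e_{i}$ is a form of degree $i$ on the $K$-vector space $L$.
  If $y\notin K$, then $y$ has degree $d$ by Remark~\ref{rem:basic},
  so this polynomial has no root in $K$. Put $m=\min(3,d-2)$. It is
  enough to find $y\notin K$ with $e_{1}(y)=\dots=e_{m}(y)=0$, since
  minimality then gives $j\leq d-m-1=\max(1,d-4)$.

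  Choose a subspace $W\subseteq\ker e_{1}$ with $W\cap K=0$, as
  follows. If $d$ is odd, then $e_{1}(1)=1$, and we take
  $W=\ker e_{1}$, of dimension $d-1$. If $d$ is even, we intersect
  $\ker e_{1}$ with a complement of $K$ in $L$, and obtain
  $\dim W\geq d-2$.

  Note that a binary form of positive degree less than $d$ has a
  nontrivial zero over $K$. If $d=3$, any nonzero $y\in W$ will do. If
  $d=4$, we take a nontrivial zero of $e_{2}$ on a plane in $W$.

  If $d\geq5$, then $\dim W\geq4$. Pick a nonzero $u\in W$ with
  $e_{2}(u)=0$. The orthogonal of $u$ in $W$, for the polar form of
  $e_{2}$, has dimension at least $3$, so it contains a plane not
  containing $u$. Pick a nonzero $w$ in that plane with $e_{2}(w)=0$.
  Then $e_{2}$ vanishes on the plane spanned by $u$ and $w$, and we
  take for $y$ a nontrivial zero of $e_{3}$ on it.
\end{proof}

\begin{thm}\label{thm:degree}
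  Let $n\geq6$. Every ordinal $\varphi(1,0,\dots,0,\alpha)$, with
  $n-5$ zeros between $1$ and $\alpha$, is an $n$-closed field. In
  particular, $\Gamma_{0}$ is $6$-closed.
\end{thm}

\begin{proof}
  Say that a head as in Lemma~\ref{lem:bring} has type $(d,j)$, and
  that $X^{d}$ has type $(d,0)$. Number the finitely many types with
  $d\leq n$ in lexicographic order by positive integers $N(d,j)$. The
  last of these types is $(n,n-4)$. All the others have $j\leq n-5$.

  For a head $P$ of type $(d,j)$ with $d\leq n$, define $r=\iota(P)$
  as follows. If $(d,j)$ is not the last type, put
  \[
    r_{n-5}=N(d,j),\qquad r_{i}=a_{i}\quad(1\leq i<j).
  \]
  For the last type, put
  \[
    r_{n-5}=[N(n,n-4)+a_{n-5}],\qquad r_{i}=a_{i}\quad(1\leq i<n-5).
  \]
  The remaining entries are zero. For a head of degree greater than
  $n$, let $\iota(P)$ be its coefficient sequence $\iota_{0}(P)$.

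  The map $\iota$ is strictly increasing. Since $\eps$-numbers are
  infinite and closed under ordinal addition, it is a labelling below
  $\infty$.

  Let $s_{n-4}=1$, with all other entries of $s$ zero. The ordinals in
  the statement are the values $\gamma$ of $\varphi_{s}$, and they are
  fields by Lemma~\ref{lem:eps}. Every head $P$ of degree at most $n$
  satisfies $\iota(P)<s$. By Lemma~\ref{lem:counting}, either $\gamma$
  is algebraically closed or $\deg f_{\gamma}>n$. In both cases
  $\gamma$ is $n$-closed.
\end{proof}

\section{Monodromy and the Hasse principle}

The bounds above allow for infinitely many heads of a given degree. We
now show that, unless a local-global principle fails, a head below
$\tau_{2}$ is determined by its monodromy group. Throughout this
section, $\Omega$ is the algebraically closed field $\tau_{2}$.

\subsection{The least polynomial with a given group}

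Let $P\in\Omega[X]$ be monic of degree $d$, with $P(0)=0$ and
$P'\neq0$. Then $P(X)+Y$ is irreducible and separable over
$\Omega(Y)$. Its Galois group $\Mon(P)$ is a transitive subgroup of
$S_{d}$, defined up to conjugacy. A group arising in this way is
called a \textbf{monodromy group} of degree $d$. Given such a group
$G$, we let $Q_{G}$ be the least of these polynomials $P$ with
$\Mon(P)$ conjugate to $G$.

\begin{lem}\label{lem:constant}
  The coefficients of $Q_{G}$ lie in $k$.
\end{lem}

\begin{proof}
  Let $\xi_{1},\dots,\xi_{d}$ be the roots of $P(X)+Y$, and form the
  resolvent
  \[
    R=\prod_{\sigma\in S_{d}}
    \bigl(Z+U_{1}\xi_{\sigma(1)}+\dots+U_{d}\xi_{\sigma(d)}\bigr)
    \in\Omega[Y,U_{1},\dots,U_{d},Z].
  \]
  Its coefficients are universal polynomials in those of $P$, and its
  degree is bounded in terms of $d$. The group $\Mon(P)$ is conjugate
  to the group of permutations of the $U_{i}$ which fix an irreducible
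  factor of $R$, taken monic in $Z$ \cite[\S8.10]{vdW}. It follows
  that the set of coefficient tuples of the polynomials with monodromy
  group $G$ is first order definable in the field $\Omega$, without
  parameters.

  By model completeness of algebraically closed fields, every nonempty
  subset of $\Omega$ definable over $k$ meets $k$. As $k$ is an
  initial segment of $\Omega$, the least element of such a subset lies
  in $k$. We apply this successively to the coefficients of $X^{d-1}$,
  $X^{d-2}$, \dots, $X$, each time keeping the earlier ones fixed.
\end{proof}

\begin{defn}\label{def:curve}
  Consider the variety over $k$ of tuples $(x_{1},\dots,x_{d})$ with
  distinct entries such that $Q_{G}(x_{1})=\dots=Q_{G}(x_{d})$. It is
  an $S_{d}$-torsor over the open subset of the affine line consisting
  of the $c$ for which $Q_{G}+c$ is separable. The stabilizers of its
  connected components are the conjugates of $G$. We let $C_{G}$ be a
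  component with stabilizer $G$. It is a smooth connected affine
  curve.

  Let $K$ be a perfect field with $k(t)\subseteq K\subseteq\Omega$,
  write $\Gal(K)=\Gal(\Omega/K)$, and let $\rho:\Gal(K)\to G$ be a
  continuous homomorphism. The \textbf{twist} $C_{G}^{\rho}$ is the
  form of $C_{G}$ over $K$ whose points over an intermediate field
  $K\subseteq E\subseteq\Omega$ are
  \[
    C_{G}^{\rho}(E)=\{x\in C_{G}(\Omega)\,:\,
    \sigma(x_{i})=x_{\rho(\sigma)(i)}
    \text{ for all }i\text{ and all }\sigma\in\Gal(E)\}.
  \]
\end{defn}

The use of such twists to detect prescribed specializations of a cover
is standard; compare the twisting lemma of D\`ebes \cite{Debes}.

\subsection{Heads which are not least}

\begin{lem}\label{lem:regular}
  Let $d\geq3$, let $K\subseteq\Omega$ be a $(d-1)$-closed field, and
  let $P\in K[X]$ be monic of degree $d$, with $P(0)=0$ and $P'\neq0$.
  Then the Galois group $A$ of $P(X)+Y$ over $K(Y)$ equals $\Mon(P)$.
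\end{lem}

\begin{proof}
  The group $G=\Mon(P)$ is normal in $A$, and $A/G$ is the Galois
  group over $K$ of the field of constants of the splitting field. Let
  $A_{i}$ be the subgroup of $A$ fixing the first $i$ roots. Since $G$
  is transitive, $A_{1}$ maps onto $A/G$. In the chain
  $A_{1}\geq A_{2}\geq\dots\geq A_{d}=1$, each index is at most $d-1$,
  and the same holds for its image in $A/G$. If $A/G$ were nontrivial,
  the first proper subgroup in this image would give an extension of
  $K$ of degree between $2$ and $d-1$. There is no such extension.
\end{proof}

Let $K$ be an ordinal which is a field, with $\tau_{1}<K<\tau_{2}$,
and suppose that $d=\deg f_{K}\geq3$. Then $K$ is $2$-closed, hence
perfect. The irreducible polynomial $f_{K}$ is therefore separable, so
$P_{K}'\neq0$ and $\Mon(P_{K})$ is defined.

\begin{prop}\label{prop:hasse}
  With $K$ and $d$ as above, let $G=\Mon(P_{K})$ and suppose that
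  $P_{K}\neq Q_{G}$. Then some twist $C_{G}^{\rho}$ has no point over
  $K$, but has a point over the henselization of $K$ at every
  nontrivial valuation.
\end{prop}

\begin{proof}
  By the definition of $Q_{G}$ we have $X^{d}\leq Q_{G}<P_{K}$. By
  Lemma~\ref{lem:constant}, $Q_{G}$ has coefficients in $K$. Hence
  Remark~\ref{rem:basic} gives:
  \begin{equation}\label{eq:roots}
    \text{for every $c\in K$, both $X^{d}+c$ and $Q_{G}+c$ have a root
      in $K$.}
  \end{equation}

  The polynomial $f_{K}$ is a separable specialization of
  $P_{K}(X)+Y$. Its Galois group over $K$ is thus conjugate in $S_{d}$
  to a subgroup of the Galois group of $P_{K}(X)+Y$ over $K(Y)$
  \cite[\S8.10]{vdW}. The latter group is $G$, by
  Lemma~\ref{lem:regular}. After numbering the roots of $f_{K}$
  suitably, the action of $\Gal(K)$ on them is a homomorphism
  $\rho:\Gal(K)\to G$. Its image is transitive, since $f_{K}$ is
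  irreducible.

  Suppose that $x\in C_{G}^{\rho}(K)$. The common value
  $c=Q_{G}(x_{i})$ is fixed by $\Gal(K)$, so $c\in K$. The $x_{i}$ are
  the $d$ roots of $Q_{G}+c$, and $\Gal(K)$ permutes them
  transitively. This contradicts \eqref{eq:roots}. Therefore
  $C_{G}^{\rho}(K)=\emptyset$.

  Now let $v$ be a nontrivial valuation of $K$, with henselization
  $K_{v}\subseteq\Omega$. Since $k$ is algebraic over $\F_{2}$, $v$ is
  trivial on $k$. Since $K$ is algebraic over $k(t)$, $v$ has rank one
  and residue field $k$. Consequently $K$ is dense in $K_{v}$.
  Moreover $\Gal(K_{v})$ coincides with its inertia subgroup, so it is
  prosolvable; see \cite[Ch.~5]{EP}.

  We claim that $\rho$ is trivial on $\Gal(K_{v})$. If not, its image
  is a nontrivial solvable subgroup of $S_{d}$, so $K_{v}$ has a
  cyclic extension $E$ of prime degree $\ell\leq d$. By density and
  Krasner's lemma, $E$ is generated by a root of a polynomial of
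  degree $\ell$ with coefficients in $K$. This polynomial has no root
  in $K$, and $K$ is $(d-1)$-closed, so $\ell=d$. In particular $d$ is
  an odd prime.

  As $k$ contains the $d$-th roots of unity, $E=K_{v}(c^{1/d})$ for
  some $c\in K_{v}^{\times}$. By Hensel's lemma, every element of
  $K_{v}$ with residue $1$ is a $d$-th power, so by density we may
  take $c\in K$. Then \eqref{eq:roots} gives $E=K_{v}$, a
  contradiction. The claim is proved.

  It follows that $C_{G}^{\rho}(K_{v})$ contains $C_{G}(k)$, which is
  nonempty because $k$ is algebraically closed.
\end{proof}

\begin{thm}\label{thm:alternative}
  At least one of the following holds.
  \begin{enumerate}
  \item $\tau_{2}\leq\varphi(\omega,0)$, and so $\tau_{2}<\Gamma_{0}$.
  \item For some $d\geq6$ there are a $(d-1)$-closed algebraic
    extension $K$ of $k(t)$, a monodromy group $G\leq S_{d}$, and a
    twist $C_{G}^{\rho}$ which has no point over $K$, but has a point
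    over the henselization of $K$ at every nontrivial valuation.
  \end{enumerate}
\end{thm}

\begin{proof}
  Assume that (2) fails. Let $K<\tau_{2}$ be an $\eps$-number. Then
  $K>\tau_{1}$, so $K$ is not algebraically closed; let
  $d=\deg f_{K}$. If $d\leq5$, then $P_{K}$ is $X^{d}$ or $X^{d}+X$,
  by Lemma~\ref{lem:bring}. If $d\geq6$, then $P_{K}=Q_{G}$ for some
  $G\leq S_{d}$, by Proposition~\ref{prop:hasse}.

  Thus $\mathcal{H}_{\tau_{2}}$ contains finitely many polynomials of
  each degree, and has order type at most $\omega$. Numbering its
  elements by $1,2,3,\dots$ in increasing order, we obtain a labelling
  $\iota$ below $\tau_{2}$.

  Suppose that $\gamma=\varphi(\omega,0)$ is below $\tau_{2}$. Then
  $\gamma$ is not algebraically closed, and Lemma~\ref{lem:counting}
  gives $\iota(P_{\gamma})\geq\omega$. But all the values of $\iota$
  are finite. Hence (1) holds.
\end{proof}

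\begin{question}\label{que:hasse}
  Does alternative (2) of Theorem~\ref{thm:alternative} occur? Does it
  occur for $d=6$?
\end{question}

\section{Proof of the counting lemma}\label{sec:proof}

Fix a labelling $\iota$ below $\theta$. We first record that, as long
as the head stays the same, the constant terms increase.

\begin{lem}\label{lem:increase}
  Let $\beta<\beta'$ be fields which are not algebraically closed.
  Suppose that $f_{\beta}=P+a$ and $f_{\beta'}=P+a'$, with the same
  head $P$, and that $a'<\beta$. Then $a<a'$.
\end{lem}

\begin{proof}
  The polynomial $P+a'$ has its coefficients in $\beta$. It has no
  root in $\beta'$, hence none in $\beta$. By the minimality of
  $f_{\beta}$, we have $a\leq a'$. On the other hand, the nimber
  $\beta$ belongs to $\beta'$ and is a root of $P+a$, by
  Fact~\ref{fact:conway}(1). So $a\neq a'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
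  Suppose that the statement fails for some $s$, and let
  $\gamma<\theta$ be the least ordinal for which this happens. Thus
  $\gamma$ is a value of $\varphi_{s}$ with $s\neq0$, it is a field
  which is not algebraically closed, and
  \[
    r:=\iota(P_{\gamma})<s.
  \]
  By Definition~\ref{def:labelling}, $r\neq0$ and the entries of $r$
  are below $\gamma$. Write $f_{\gamma}=P+a$, where $P=P_{\gamma}$,
  and let $\mu<\gamma$ be the largest coefficient of $f_{\gamma}$.

  For $\xi<\gamma$, define
  \[
    \beta_{\xi}=\varphi_{r}([\mu+1+\xi]).
  \]
  As $\gamma$ is an $\eps$-number, $[\mu+1+\xi]<\gamma$. By
  Fact~\ref{fact:veblen}, the $\beta_{\xi}$ form a strictly increasing
  sequence of $\eps$-numbers with $\mu<\beta_{\xi}<\gamma$. They are
  fields by Lemma~\ref{lem:eps}.

  The polynomial $f_{\gamma}$ has its coefficients in $\beta_{\xi}$
  and has no root there. Hence $\beta_{\xi}$ is not algebraically
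  closed, and $f_{\beta_{\xi}}\leq f_{\gamma}$. In particular
  $P_{\beta_{\xi}}\leq P$. By the minimality of $\gamma$, the lemma
  holds for the value $\beta_{\xi}$ of $\varphi_{r}$, so
  $\iota(P_{\beta_{\xi}})\geq r=\iota(P)$. Since $\iota$ is strictly
  increasing, we conclude that $P_{\beta_{\xi}}=P$. Therefore
  \[
    f_{\beta_{\xi}}=P+a_{\xi}\qquad\text{with }a_{\xi}\leq a.
  \]

  If $\xi<\eta<\gamma$, then $a_{\eta}\leq a\leq\mu<\beta_{\xi}$, and
  Lemma~\ref{lem:increase} gives $a_{\xi}<a_{\eta}$. So
  $\xi\mapsto a_{\xi}$ is a strictly increasing map from $\gamma$ to
  $[a+1]$. This is impossible, because $[a+1]<\gamma$.
\end{proof}

\end{document}
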